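\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mylemma}[mydef]{Lemma}
\newtheorem{mytheorem}[mydef]{Theorem}
\newtheorem{mycorollary}[mydef]{Corollary}
\newtheorem{myprop}[mydef]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hol}{\mathrm{hol}}

\title[When the Jacobi Identity Is an Obstruction]{The Regularity at Which the Jacobi Identity Obstructs the Maurer-Cartan Structure Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maurer-Cartan structure equation of an antisymmetric bracket has a smooth invertible solution exactly when the Jacobi identity holds. We determine what happens for weak solutions of class $L^2\log^sL$, for every bracket on a finite-dimensional space and every $s\geq0$. For $s\geq1/3$ the Jacobi identity is still necessary, and the same is true for algebroids. For $s<1/3$ an almost everywhere invertible solution exists if and only if the Jacobi identity holds modulo an explicit ideal, which may be the whole algebra.
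\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Realization Problem for Weak Solutions}

Following Yudilevich \cite{Yud}, we call a finite-dimensional real vector space $\g$ with an antisymmetric bilinear bracket a \textit{pre-Lie algebra}. Its Jacobiator is $\Jac(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y]$. The \textit{realization problem} asks for a pointwise invertible $\g$-valued 1-form $\phi$, defined near $0\in\g$, such that
\begin{equation}\label{eqn:mc}
 \MC_\phi:=d\phi+\tfrac12[\phi,\phi]=0 .
\end{equation}
Theorems 1.2 and 1.4 of \cite{Yud} show that the form $\phi^0_x(y)=\int_0^1e^{-t\,\ad_x}y\,dt$ always solves the radial part of \eqref{eqn:mc}, and that
\begin{equation}\label{eqn:yud}
 (\MC_{\phi^0})_x(y,z)=-\int_0^1e^{(t-1)\ad_x}\Jac\big(x,\phi^0_{tx}(ty),\phi^0_{tx}(tz)\big)\,dt .
\end{equation}
They also recover $\Jac$ as a derivative of $\MC_{\phi^0}$. For smooth forms, therefore, the Jacobi identity is the precise obstruction.

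Equation \eqref{eqn:mc} is quadratic, and it makes sense in distributions as soon as $\phi\in L^2$. The obstruction is cubic, and its derivation by differentiating \eqref{eqn:mc} needs $\phi\in L^3$. Does the obstruction survive in the whole range in which the equation is meaningful?

We say that $\phi$ is of class $L^q\log^sL$ if $|\phi|^q\log^s(e+|\phi|)$ is locally integrable. A \textit{realization of class $L^2\log^sL$} is a distributional solution of \eqref{eqn:mc} of this class, defined near $0\in\g$, which is invertible almost everywhere. Let $H\subset GL(\g)$ be the group generated by the maps $e^{\ad_x}$. The space
\[
 \n=\operatorname{span}\{v\in\g:\ \gamma^kv\to0\text{ as }k\to\infty,\text{ for some }\gamma\in H\}
\]
is an ideal, analogous to the exponential radical in Lie theory.

\begin{maintheorem}
Let $\g$ be a pre-Lie algebra.
\begin{enumerate}
\item For $s\geq1/3$, a realization of class $L^2\log^sL$ exists if and only if $\g$ is a Lie algebra.
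\item For $0\leq s<1/3$, a realization of class $L^2\log^sL$ exists if and only if $\g/\n$ is a Lie algebra.
\end{enumerate}
\end{maintheorem}

In particular, the Jacobi identity is an obstruction in $L^p$ for all $p>2$. In $L^2$ the answer depends on the bracket. If
\begin{equation}\label{eqn:example}
 [e_1,e_2]=e_1,\qquad[e_1,e_3]=e_3,\qquad[e_2,e_3]=0,
\end{equation}
then $\Jac(e_1,e_2,e_3)=e_3$ and $e_1,e_3\in\n$. This algebra violates the Jacobi identity and has realizations for every $s<1/3$. The imaginary octonions with the commutator bracket have $\n=0$, since all $\ad_x$ are skew, and they have no realization even in $L^2$.

The proof has two parts:
\begin{itemize}
\item Section \ref{section:obstruction} proves the necessity statements. Along the way, it shows that the Jacobiator is still the derivative of the Maurer-Cartan 2-form, almost everywhere, in a range where cubic expressions in $\phi$ need not be integrable (Corollary \ref{cor:bianchi}).
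\item Section \ref{section:construction} constructs solutions arbitrarily close in $L^1$ to $\phi^0$ whenever $\g/\n$ is a Lie algebra (Theorem \ref{theorem:construction}).
\end{itemize}

\subsection*{Related Phenomena}

The construction of \cite{Yud} was developed by Cabrera, M\u{a}rcu\c{t} and Salazar into explicit local integrations of Lie algebroids and Poisson structures \cite{CMS,CMS2}, and was carried over to Banach-Lie algebroids in \cite{Sha}. These works concern smooth forms. For rough forms, the equation has been studied with a Lie bracket given in advance. Mardare \cite{Mar} integrated solutions in $L^p$, $p>2$, in dimension two. Litzinger \cite{Lit} and Li \cite{Li} treated antisymmetric matrices in $L^2$, and Chen and Li \cite{CL} proved weak continuity for $p>2$. We know of no earlier work on whether a weak solution forces the bracket to be a Lie bracket.

The closest relatives of our necessity results are M\"uller's identity $\mathrm{Det}=\det$ \cite{Mul} and the sharp Frobenius theorems of Alberti, Massaccesi and Merlo \cite{AMM}. Our proof uses Chen's iterated integrals \cite{Chen} and a subdivision argument in the spirit of the sewing lemma (see \cite{ST}). The existence proof is a convex integration scheme. It borrows periodic arrays of thin tubes from the Mikado flows of \cite{DS}, and $\log\log$ singularities from examples such as Frehse's \cite{Fre}.

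\subsection*{The Lie Algebroid Case}

Part (1) holds for pre-Lie algebroids as well (Section \ref{section:algebroid}), and \eqref{eqn:example} shows that the exponent is optimal there too. We do not classify the pre-Lie algebroids that have solutions below the threshold.

\subsection*{Final Remark}

The following heuristic explains the exponent; it is not used in the proofs. In dimension three, a nonzero Jacobiator acts as a diffuse source of flux, which must be carried away along singular lines. In $L^2\log^sL$, a line with flux $c$ costs $c^{1-s}$ per unit length. A diffuse source in $\R^3$ can be drained at finite cost exactly when $1-s>2/3$ \cite{BCM}. Bethuel \cite{Bet} used the same branched transport threshold in the study of Sobolev maps.

\section{The Maurer-Cartan structure equation and the Jacobi identity}
\label{section:obstruction}

All finite-dimensional spaces carry Euclidean norms, and $\lesssim$ denotes an inequality up to a constant. As in \cite{Yud}, $\frac12[\phi,\phi](X,Y)=[\phi X,\phi Y]$. We write $\Jac_\phi(X,Y,Z)=\Jac(\phi X,\phi Y,\phi Z)$.

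\begin{mydef}
A vector $v\in\g$ is \textbf{contracted} if $\gamma^kv\to0$ for some $\gamma\in H$. A \textbf{skew flag} in a pre-Lie algebra is a chain of ideals $0=I_0\subset\dots\subset I_k$, ending with the whole algebra, with inner products on the quotients $I_j/I_{j-1}$ for which all $\ad_x$ are skew.
\end{mydef}

The next lemma is a case of the Conze--Guivarc'h description of distal linear groups \cite{CG}.

\begin{mylemma}\label{lemma:flag}
The space $\n$ is an ideal, and $\g/\n$ has a skew flag.
\end{mylemma}

\begin{proof}
The ideals are the $H$-invariant subspaces, and $H$ permutes the contracted vectors. For $\gamma\in H$, the stable subspaces of $\gamma$ and $\gamma^{-1}$ lie in $\n$. Thus all eigenvalues of $\gamma$ on $\g/\n$ have modulus one.

Take a composition series of the $H$-module $\g/\n$, and consider the algebra spanned by $H$ on one irreducible factor. The radical of its trace form is an ideal of nilpotent elements, so it vanishes. Since $\operatorname{tr}(\gamma\gamma')$ is bounded for $\gamma,\gamma'\in H$, the image of $H$ is bounded. Hence it preserves an inner product.
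\end{proof}

\subsection{Step 1:} We reduce the Leibniz rule to an estimate on squares.

In Steps 1 and 2, the bracket is any antisymmetric bilinear map $V\times V\to V'$ of finite-dimensional spaces. Let $\phi\in L^2_{\rm loc}$ be a $V$-valued 1-form on an open subset of $\R^m$, and put $\omega=\frac12[\phi,\phi]$. Assume that the distributions $d\phi$ and $d\omega$ lie in $L^1_{\rm loc}$.

We work locally and fix Borel representatives of these four forms. Choose mollifications whose errors are summable in $L^1$. Let $\Lambda\in L^1$ be the sum of the norms of the four forms and of all these errors. An axis-parallel rectangle or 3-cube is \textbf{regular} if $\Lambda$ is integrable on it and on its faces of positive dimension. Passing to the limit shows that Stokes' formula holds for $\phi$ on regular rectangles and for $\omega$ on regular cubes. By Fubini's theorem, almost every translate of a cube is regular, and almost every cut parallel to a side splits a regular rectangle into regular ones.

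For a path $\gamma$, set
\[
 X(\gamma)=\int_\gamma\phi,\qquad A(\gamma)=\frac12\iint_{t<t'}[\phi(\dot\gamma(t)),\phi(\dot\gamma(t'))]\,dt\,dt' .
\]
Both change sign when $\gamma$ is reversed, and Chen's identity reads
\begin{equation}\label{eqn:chen}
 A(\gamma\gamma')=A(\gamma)+A(\gamma')+\tfrac12[X(\gamma),X(\gamma')] .
\end{equation}
Traverse the boundary of a rectangle $R$ positively from its lower left corner, and define the \textbf{defect}
\[
 D(R)=A(\partial R)-\int_R\omega .
\]
It is quadratic in $\phi$ and vanishes for constant $\phi$. For a square $Q$ of side $h$ and a function $f\geq0$, put
\[
 N_Q(f)^2=\int_Qf^2+h\int_{\partial Q}f^2 .
\]

\begin{myprop}\label{prop:squares}
Suppose that there are $f\in L^2_{\rm loc}$ and $c>0$ such that $|D(Q)|\lesssim N_Q(f)^3$ for all regular squares with $N_Q(f)\leq c$. Then $d\omega=[d\phi,\phi]$ almost everywhere.
\end{myprop}

\begin{proof}
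We check the component along $e_1,e_2,e_3$. Let $T_i$ be translation of the argument by $he_i$, and let $\Delta_i=T_i-1$. Write $X_i(y)$ and $A_i(y)$ for the values of $X$ and $A$ on the segment $[y,y+he_i]$. Write $S_{ij}(y)$, $\Omega_{ij}(y)$ and $D_{ij}(y)$ for $\int d\phi$, $\int\omega$ and $D$ on the square at $y$ spanned by $he_i,he_j$. Stokes' formula gives $S_{ij}=\Delta_iX_j-\Delta_jX_i$, and \eqref{eqn:chen} gives
\[
 D_{ij}=(\Delta_iA_j-\Delta_jA_i)+\tfrac12C_{ij}-\tfrac12[S_{ij},X_j+T_jX_i]-\Omega_{ij},
\]
where $C_{ij}=[X_i,T_iX_j]-[X_j,T_jX_i]$.

Apply $h^{-3}\Delta_k$, sum over cyclic permutations of $(i,j,k)=(1,2,3)$, and let $h\to0$. We have $h^{-1}X_i\to\phi(e_i)$ and $h^{-2}S_{ij}\to d\phi(e_i,e_j)$ locally in measure. Such convergence is preserved by products and by translations of size $O(h)$. The first term of $D_{ij}$ cancels in the sum. The third contributes zero in the limit, because it converges after division by $h^3$. The fourth contributes $-d\omega(e_1,e_2,e_3)$, by Stokes' formula. For the second, the product rule for differences gives
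\[
 \sum_{\rm cyc}\Delta_kC_{ij}=\sum_{\rm cyc}\big([S_{ij},T_iT_jX_k]+[T_kS_{ij},X_k]\big).
\]
Consequently, locally in measure,
\[
 h^{-3}\sum_{\rm cyc}\Delta_kD_{ij}\longrightarrow J:=([d\phi,\phi]-d\omega)(e_1,e_2,e_3).
\]

Fix $n$ and add this relation over the points of $y+h\{0,\dots,n-1\}^3$. The interior faces cancel, leaving $6n^2$ terms $\pm h^{-3}D(Q)$. For each of them, $h^{-1}N_Q(f)\to\sqrt5f(y)$ in measure. Passing to an almost everywhere convergent sequence, we obtain $n^3|J|\lesssim n^2f^3$ almost everywhere. Since $n$ is arbitrary, $J=0$.
\end{proof}

To estimate the defect we cut rectangles in two. Suppose that a segment parallel to a side cuts $R$ into regular rectangles $R'$ and $R''$, where $R'$ contains the lower left corner. Let $L_f(R)$ be the integral of $f$ over the union of $\partial R$ and the cut. Up to retraced segments, $\partial R$ is the product, in one of the two orders, of $\partial R'$ and $\pi\,\partial R''\,\pi^{-1}$, where $\pi$ is a side of $R'$. By \eqref{eqn:chen},
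\begin{equation}\label{eqn:split}
 D(R)=D(R')+D(R'')+[z_R,X(\partial R'')],\qquad |z_R|\leq2L_{|\phi|}(R),
\end{equation}
with $z_R=X(\pi)\pm\frac12X(\partial R')$. Lemma \ref{lemma:subdivision} in the appendix supplies a good infinite sequence of such cuts.

\subsection{Step 2:} We prove the estimate at the exponent $1/3$.

\begin{mytheorem}\label{theorem:leibniz}
If $\phi\in L^2\log^{1/3}L$, $d\phi\in L\log^{1/3}L$ and $d[\phi,\phi]\in L^1_{\rm loc}$, then $\frac12d[\phi,\phi]=[d\phi,\phi]$ almost everywhere.
\end{mytheorem}

\begin{proof}
Let $f=1+|\phi|+|d\phi|^{1/2}$ and $F=f\log^{1/6}(e+f)\in L^2_{\rm loc}$. Let $Q$ be a regular square of side $h$ with $N=N_Q(F)<\infty$, and note that $h\leq N$. Take the partitions $\RR_k$ that Lemma \ref{lemma:subdivision} provides for $F$. By \eqref{eqn:split}, Stokes' formula and part (d) of the lemma,
\begin{equation}\label{eqn:sum}
 |D(Q)|\lesssim\sum_{k\geq0}\sum_{R\in\RR_k}L_f(R)\int_Rf^2 .
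\end{equation}
Put $\lambda=1.1$, so that $\lambda^k|R|^{1/2}\leq0.9^kh$ for $R\in\RR_k$. We split each integral at the level $f=\lambda^k$.

By the Cauchy--Schwarz inequality and part (a), the sets $\{f<\lambda^k\}$ contribute at most
\[
 \sum_k\sum_{R\in\RR_k}L_f(R)\,\lambda^k|R|^{1/2}\|f\|_{L^2(R)}\lesssim\sum_k0.9^khN^2\lesssim N^3 .
\]

For the rest, use the pointwise bound $f\lesssim\lambda^k+(1+k)^{-1/6}F$. It gives
\[
 L_f(R)\lesssim0.9^kh+(1+k)^{-1/6}L_F(R),\qquad R\in\RR_k .
\]
Let $R_k(x)\in\RR_k$ contain $x$. By the Cauchy--Schwarz inequality and part (b),
\[
 \sum_{k:\,\lambda^k\leq f(x)}L_f(R_k(x))\lesssim h+N\Big(\sum_{k:\,\lambda^k\leq f(x)}(1+k)^{-1/3}\Big)^{1/2}\lesssim N\log^{1/3}(e+f(x)).
\]
Hence the remaining part of \eqref{eqn:sum} is $\lesssim N\int_QF^2\leq N^3$, and Proposition \ref{prop:squares} applies.
\end{proof}

\begin{mycorollary}\label{cor:bianchi}
Let $\g$ be a pre-Lie algebra and let $\phi\in L^2\log^{1/3}L$ be a $\g$-valued 1-form. If $\MC_\phi\in L\log^{1/3}L$ and $d\MC_\phi\in L^1_{\rm loc}$, then
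\[
 \Jac_\phi=-d\MC_\phi-[\phi,\MC_\phi]\qquad\text{almost everywhere}.
\]
\end{mycorollary}

\begin{proof}
We have $d\MC_\phi=\frac12d[\phi,\phi]$, and pointwise $[d\phi,\phi]=-[\phi,\MC_\phi]-\Jac_\phi$.
\end{proof}

For a realization this gives $\Jac=0$. Together with \eqref{eqn:yud}, it proves part (1) of the Main Theorem.

\subsection{Step 3:} In $L^2$, a skew flag takes the place of the logarithm.

\begin{mytheorem}\label{theorem:ltwo}
Let $\phi\in L^2_{\rm loc}$ solve \eqref{eqn:mc} on an open subset of $\R^m$. If $\phi$ is surjective on a set of positive measure, then $\g/\n$ is a Lie algebra.
\end{mytheorem}

\begin{proof}
Solutions project to solutions in quotient algebras. By Lemma \ref{lemma:flag} and induction on the length of the flag, we may assume that $\g$ has a skew flag $(I_j)$ and that $\g/I_1$ is a Lie algebra. We must show that $\g$ is one. Here $d\omega=0$ and $[d\phi,\phi]=-\Jac_\phi$, so it suffices to verify the hypothesis of Proposition \ref{prop:squares} for $f=|\phi|$.

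Let $Q$ be a regular square with $N=N_Q(|\phi|)$ small. Subdivide it by Lemma \ref{lemma:subdivision} and write $L=L_{|\phi|}$. All the numbers $L(R)\lesssim N$ are small. Equation \eqref{eqn:mc} gives
\[
 D(R)=X(\partial R)+A(\partial R).
\]
Let $G$ be the simply connected group with Lie algebra $\g/I_1$, and let a bar denote projection to $\g/I_1$. Let $\hol(R)\in G$ be the endpoint of the solution of $g^{-1}\dot g=\bar\phi(\dot\gamma)$, $g(0)=1$, along $\gamma=\partial R$. The Magnus expansion gives
\begin{equation}\label{eqn:magnus}
 \log\hol(R)=\bar D(R)+O\Big(\big(\textstyle\int_{\partial R}|\phi|\big)^3\Big).
\end{equation}
By parts (c) and (d) of the lemma, $\sum_{R\in\RR_k}|\log\hol(R)|\to0$.

We claim that every $\hol(R)$ is trivial. Let $G_j$ be the closed connected normal subgroup with Lie algebra $I_j/I_1$. Suppose that all $\hol(R)$ lie in $G_j$, with $j\geq2$. The inner product on $I_j/I_{j-1}$ defines a left invariant metric on $G_j/G_{j-1}$. The distance $\|\cdot\|$ to the identity is subadditive and invariant under conjugation by $G$. Since $\hol(R)$ is a product of conjugates of $\hol(R')$ and $\hol(R'')$, we get, for large $k$,
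\[
 \|\hol(R)\|\leq\sum_{S\in\RR_k}\|\hol(S)\|\lesssim\sum_{S\in\RR_k}|\log\hol(S)|\longrightarrow0 .
\]
Thus all $\hol(R)$ lie in $G_{j-1}$. The claim follows by descending induction.

Give $\g$ an inner product extending that of $I_1$. In \eqref{eqn:split}, let $v$ be the orthogonal projection of $D(R'')$ to $I_1$. The claim and \eqref{eqn:magnus} show that
\[
 D(R'')=v+O(L(R)^3),\qquad X(\partial R'')=v+O(L(R)^2),\qquad|v|\lesssim L(R).
\]
Since $[z_R,v]$ is orthogonal to $v$, we have $|v+[z_R,v]|\leq|v|(1+C|z_R|^2)$. Therefore
\[
 |D(R)|\leq|D(R')|+|D(R'')|+CL(R)^3 .
\]
Iterating, and using (c) and (d) again, we obtain $|D(Q)|\lesssim N^3$.
\end{proof}

\section{The Maurer-Cartan structure equation without the Jacobi identity}
\label{section:construction}

In this section $\g/\n$ is a Lie algebra. If $\n=0$, then $\phi^0$ is a smooth realization near the origin, so we assume $\n\neq0$. By \eqref{eqn:yud}, $\MC_{\phi^0}$ takes values in $\n$. The following theorem and Theorem \ref{theorem:ltwo} therefore prove part (2) of the Main Theorem.

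\begin{mytheorem}\label{theorem:construction}
Let $U\subset\R^m$ be bounded and open, with $m\geq2$, and let $0\leq s<1/3$. Let $\phi^0$ be any smooth $\g$-valued 1-form near $\overline U$ such that $\MC_{\phi^0}$ is $\n$-valued on $U$. Then \eqref{eqn:mc} has solutions on $U$ of class $L^2\log^sL$ that are arbitrarily close to $\phi^0$ in $L^1(U)$. If $m=\dim\g$, they can be chosen invertible almost everywhere.
\end{mytheorem}

Since $s<1/3$, we can fix $\sigma$, $p$ and $\epsilon>0$ with
\begin{equation}\label{eqn:exponents}
 \frac{2s}{1-s}<\sigma<p-1,\qquad p(1+\epsilon)<2 .
\end{equation}

A \textbf{step function of level $k$} is a function constant on dyadic cubes of side $2^{-k}$. For a form $E$ on $(0,1)^m$, let $\|E\|_*$ be the infimum of the numbers $b$ with the following property: for each $k\geq0$ there is a form $E^{(k)}$, whose coefficients are step functions of level $k$, such that
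\[
 \|E^{(k)}\|_\infty\leq2^kb,\qquad\|E-E^{(k)}\|_1\leq2^{-(p-1)k}b .
\]
This is a norm, and $\|E\|_*\lesssim\|E\|_{C^1}$.

Let $\Sigma_K$ be the set of points with at least two coordinates in $K^{-1}\Z$, and let $r_K$ be the distance to $\Sigma_K$. For a 1-form that is smooth off $\Sigma_K$, put
\[
 \langle\phi\rangle_K=\sup\big(r_K|\phi|+r_K^2|\nabla\phi|+r_K^3|\nabla^2\phi|\big).
\]
This quantity is unchanged when the form and the grid are pulled back by a dilation, and $\langle\phi\rangle_{2K}\leq\langle\phi\rangle_K$.

\subsection{Step 1:} We change the Maurer-Cartan 2-form on one cube by an almost constant amount.

\begin{mylemma}\label{lemma:block}
Let $v$ be contracted, let $\Theta=v\,dx_i\wedge dx_j$ with $i<j$, and let $\delta>0$. For every sufficiently large integer $K$ there are constants $C$ and $\kappa\in(0,1)$, and a function $t\geq0$ on $Q=(0,1)^m$ with $|\{t\geq T\}|\leq Ce^{-2T}$ for all $T\geq0$, such that the following holds. If $\langle\phi\rangle_K\leq\kappa$ on $Q$ and $|c|\leq\kappa$, then there is a 1-form $w$, compactly supported in $Q\setminus\Sigma_K$ and smooth off $\Sigma_{2K}$, with these properties:
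\begin{enumerate}
\item[(a)] $\langle w\rangle_{2K}\leq C|c|$ and $|w|\leq C|c|e^t/(1+|c|t)$.
\item[(b)] Off $\Sigma_{2K}$, we have $\MC_{\phi+w}=\MC_\phi+c\,\Theta+E$ with $\|E\|_*\leq\delta|c|$.
\item[(c)] Off $\Sigma_{2K}$, the form $\MC_{\phi+w}$ is $\n$-valued wherever $\MC_\phi$ is.
\item[(d)] $w\in L^2$, and its pointwise differential is integrable and equals its distributional differential.
\end{enumerate}
\end{mylemma}

\begin{proof}
\textit{Construction.} Assume $(i,j)=(1,2)$. Write an element that contracts $v$ as $\gamma=e^{-\ad_{y_l}}\cdots e^{-\ad_{y_1}}$. Let $a:\R\to\g$ be smooth and periodic. On one period, let it be equal in turn to $y_1,\dots,y_l$, multiplied by disjointly supported bump functions of integral one. Solve
\[
 B'(u)=-\ad_{a(u)}B(u),\qquad B(0)=1 .
\]
The monodromy is $\gamma$, so $B(u)v$ decays exponentially. After rescaling $u$ and $a$, we have $|B(u)v|\lesssim e^{-u}$ for $u\geq0$. Also $|B(u)-1|\leq e^{C_0u}-1$ for some $C_0$. Each derivative of $B$ is a bounded matrix function times $B$.

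Let $\rho:\R^2\to[0,1]$ be periodic, smooth and positive off $(\Z+\frac12)^2$, and equal near that lattice to the distance from it. The Green function of the torus yields a periodic 1-form $\vartheta_0$ such that, off the lattice, $d\vartheta_0=dx_1\wedge dx_2$ and $|\nabla^k\vartheta_0|\lesssim\rho^{-1-k}$. Let $\vartheta$ be $K^{-2}$ times the pullback of $\vartheta_0$ by $x\mapsto(Kx_1,Kx_2)$. Put $W=1/\rho(Kx_1,Kx_2)$ and $t=\log W$. Then $r_{2K}W\lesssim1$ and, with constants independent of $K$,
\[
 d\vartheta=dx_1\wedge dx_2,\qquad|\vartheta|\lesssim W/K,\qquad|\nabla\vartheta|\lesssim W^2,\qquad|\nabla W|\lesssim KW^2 .
\]

Take a cutoff $\chi=\chi_1\chi_2$ with $0\leq\chi_1,\chi_2\leq1$. The factor $\chi_1$ vanishes near $\partial Q$, equals one at distance at least $1/K$ from $\partial Q$, and satisfies $|\nabla^k\chi_1|\lesssim K^k$. The factor $\chi_2$ vanishes near $\Sigma_K$, equals one where $r_K\geq\varrho/K$, and satisfies $|\nabla^k\chi_2|\lesssim(K/\varrho)^k$. The number $\varrho<1/4$ is chosen below. Define $w$ by
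\begin{equation}\label{eqn:gauge}
 \phi+w=B(u)(\phi+c\chi v\,\vartheta)+a(u)\,du,\qquad u=\log(1+|c|\chi t).
\end{equation}

\textit{Choice of the cutoff.} We can arrange that
\begin{equation}\label{eqn:cutoff}
 |v|\,\|d(\chi\vartheta)-dx_1\wedge dx_2\|_*\leq\delta/2 .
\end{equation}
Indeed, $d((\chi_1-1)\vartheta)$ is $O(W)$ and its gradient is $O(KW^2)$. The integral of $W^p$ over its support is $O(1/K)$. By Lemma \ref{lemma:steps}, its norm is $O(K^{-1/p}+K^{p-2})$, which is small for large $K$.

Next, $d(\chi_1(\chi_2-1)\vartheta)$ is $O(W/\varrho)$ and its gradient is $O(K(W/\varrho)^2)$. It is supported where some pair of the numbers $Kx_k$ is within $\varrho$ of $\Z^2$. If this pair involves $x_1$ or $x_2$, then $W$ is bounded there. Otherwise $W$ does not depend on the pair. In both cases $W^p$ has integral $O(\varrho^2)$ over that set. Lemma \ref{lemma:steps} bounds the norm by $O(\varrho^{(2-p)/p}+K^{p-1}\varrho^{2-p})$. Taking $\varrho$ small gives \eqref{eqn:cutoff}.

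\textit{Estimates.} From now on constants may depend on $K$ and $\chi$, but not on $\kappa$, $c$ or $\phi$. On $\operatorname{supp}\chi$, the form $\phi$ is $O(\kappa)$ in $C^2$. We have $0\leq u\leq|c|t$. Write $B=B(u)$ and assume $C_0\kappa\leq\epsilon/2$. Then, for $1\leq k\leq3$,
\begin{equation}\label{eqn:bounds}
\begin{gathered}
 |B-1|\lesssim|c|W^\epsilon,\qquad|\nabla^kB|\lesssim|c|W^{k+\epsilon},\\
 |\nabla^ku|+|\nabla^k(Bv)|\lesssim|c|W^k,\qquad|Bv|\lesssim(1+|c|\chi t)^{-1}.
\end{gathered}
\end{equation}
Since $w=(B-1)\phi+c\chi Bv\,\vartheta+a(u)du$, these bounds give $|\nabla^kw|\lesssim|c|W^{k+1}$ for $k\leq2$. This is the first half of (a). The second half follows from
\[
 du=\frac{|c|(\chi\,dt+t\,d\chi)}{1+|c|\chi t},\qquad\frac{\chi}{1+|c|\chi t}\leq\frac1{1+|c|t},\qquad t+W^\epsilon\lesssim\frac W{1+t}.
\]

For any 1-form $\psi$, the equation for $B$ gives
\[
 \MC_{B\psi+a(u)du}=B\,d\psi+\tfrac12[B\psi,B\psi].
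\]
This identity does not use the Jacobi identity. We apply it to $\psi=\phi+c\chi v\,\vartheta$. Since $v\in\n$ and $B$ induces an automorphism of the Lie algebra $\g/\n$, we get $\MC_{\phi+w}\equiv B\,\MC_\phi$ modulo $\n$. This proves (c). We also get $E=cv\,(d(\chi\vartheta)-dx_1\wedge dx_2)+E'$, where
\[
 E'=(B-1)d\phi+\tfrac12\big([B\phi,B\phi]-[\phi,\phi]\big)+c(Bv-v)\,d(\chi\vartheta)+c\chi[B\phi,Bv\,\vartheta].
\]
By \eqref{eqn:bounds}, $|E'|\lesssim\kappa|c|W^{1+\epsilon}$ and $|\nabla E'|\lesssim\kappa|c|W^{2+\epsilon}$. The function $Z=W^{1+\epsilon}$ lies in $L^p$ by \eqref{eqn:exponents}, so Lemma \ref{lemma:steps} gives $\|E'\|_*\lesssim\kappa|c|$. For small $\kappa$, this and \eqref{eqn:cutoff} prove (b).

Finally, (a) gives $\int|w|^2\lesssim\sum_{k\geq0}c^2(1+|c|k)^{-2}<\infty$. Hence the pointwise differential $dw=c\,\Theta+E-[\phi,w]-\frac12[w,w]$ is integrable. Let $\zeta_r$ vanish near $\Sigma_{2K}$, equal one outside its $r$-neighborhood, and satisfy $|d\zeta_r|\lesssim1/r$. As $\Sigma_{2K}$ has codimension two, $\|d\zeta_r\|_2$ stays bounded while its support shrinks to a null set. Thus $d\zeta_r\wedge w\to0$ in $L^1$, which proves (d).
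\end{proof}

\subsection{Step 2:} We iterate the lemma on smaller and smaller cubes.

After rescaling and cutting off, we may assume that $U$ lies in the torus $\R^m/\Z^m$ and that $\phi^0$ is smooth on the torus. For a dyadic cube $Q$, let $\iota_Q:(0,1)^m\to Q$ be the dilation onto it. Choose a basis of $\n$ made of contracted vectors $v$. List the finitely many forms $v\,dx_i\wedge dx_j$, $i<j$, in a periodic sequence $(\Theta_n)$. Let $P:\g\to\n$ be the orthogonal projection.

We will split errors as follows. Let $E$ be an $\n$-valued 2-form and $b$ a step function of level $i$. Suppose that $\|\iota_Q^*E\|_*\leq4^{-i}b|_Q$ on each cube of level $i$. Then there are real step functions $e_n$ of level $n$ with
\begin{equation}\label{eqn:expansion}
 E=\sum_{n>i}e_n\Theta_n,\qquad\|e_n\|_\infty\leq C_12^{n-i}\|b\|_\infty,\qquad\|e_n\|_1\leq C_12^{-(p-1)(n-i)}\|b\|_1 .
\end{equation}
To see this, take one component of $E$ and telescope its step approximations along the levels $n>i$ at which $\Theta_n$ is that component. These levels have bounded gaps, so $C_1$ depends only on $p$ and the sequence $(\Theta_n)$.

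Fix $\delta>0$ with
\begin{equation}\label{eqn:delta}
 4C_1\delta\sum_{k\geq1}\big((2/3)^k+2^{-(p-1-\sigma)k}\big)\leq1 .
\end{equation}
Then fix $K$, $C$ and $\kappa$ for which Lemma \ref{lemma:block} holds for all the $\Theta_n$. We start with $\phi_{n_0}=\phi^0$, where $n_0$ is large, and construct
\[
 \phi_{n+1}=\phi_n+w_n'+w_n .
\]

The term $w'_n$ is needed only for invertibility. It may be any \textbf{adjustment}, meaning a smooth form on the torus (for instance zero) with three properties:
\begin{itemize}
\item $\|w'_n\|_\infty\leq2^{-n}$ and $\langle w'_n\rangle_{2^nK}\leq2^{-n}$;
\item $\|\iota_Q^*(\MC_{\phi_n+w'_n}-\MC_{\phi_n})\|_*\leq\delta\,4^{-n}2^{-\sigma n}$ on each cube of level $n$;
\item $\MC_{\phi_n+w_n'}$ is $\n$-valued at almost every point where $\MC_{\phi_n}$ is.
\end{itemize}

Put $E_{n_0-1}=P\,\MC_{\phi^0}$. Since it is smooth, it has an expansion \eqref{eqn:expansion} with $i=n_0-1$ and a constant $b=M_0$ independent of $n_0$. Suppose that errors $E_i=\sum_{j>i}e_{i,j}\Theta_j$ have been defined for $n_0-1\leq i<n$. Set
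\[
 g_n=\sum_{i<n}e_{i,n}.
\]
On each cube $Q$ of level $n$, define $\iota_Q^*w_n$ by applying Lemma \ref{lemma:block} to $\iota_Q^*(\phi_n+w_n')$, with $\Theta=\Theta_n$ and $c=-4^{-n}g_n|_Q$. Then
\[
 P\,\MC_{\phi_{n+1}}=P\,\MC_{\phi_n}-g_n\Theta_n+E_n,
\]
and $E_n$ has an expansion \eqref{eqn:expansion} with $i=n$ and $b=\delta(|g_n|+2^{-\sigma n})$.

We check that the lemma applies at each stage. Let $M=\max(1,2C_1M_0)$ and $M'=2M$. From \eqref{eqn:expansion} and \eqref{eqn:delta} we obtain, by induction,
\begin{equation}\label{eqn:induction}
 \|g_n\|_\infty\leq M'3^{n-n_0},\qquad\|g_n\|_1\leq M'2^{-\sigma(n-n_0)} .
\end{equation}
In each bound, the initial error accounts for at most half of the right-hand side, and so does the sum of the later errors. At stage $n$ we therefore have $|c|\leq c_n:=M'4^{-n}3^{n-n_0}$, and $\sum c_n=4M'4^{-n_0}$. Moreover,
\[
 \langle\phi_n+w_n'\rangle_{2^nK}\leq\langle\phi^0\rangle_{2^{n_0}K}+\sum_{i\geq n_0}(Cc_i+2^{-i}).
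\]
For large $n_0$, both this bound and all the $c_n$ are at most $\kappa$. So the construction continues indefinitely.

It remains to prove convergence. On a cube $Q$ of level $n$, part (a) of the lemma gives $|w_n|\leq C2^n|c|e^t/(1+|c|t)$. Summing over the sets $\{k\leq t<k+1\}$, we find
\[
 \int_Q|w_n|^2\log^s(e+|w_n|)\lesssim|Q|\,4^n\sum_{k\geq0}\frac{c^2(n+k)^s}{(1+|c|k)^2}\lesssim|Q|\,4^nn^s|c|^{1-s}.
\]
By H\"older's inequality and \eqref{eqn:induction}, with a constant depending on $n_0$,
\[
 \int|w_n|^2\log^s(e+|w_n|)\lesssim n^s4^{sn}\|g_n\|_1^{1-s}\lesssim n^s\,2^{(2s-\sigma(1-s))n}.
\]
This decays geometrically by \eqref{eqn:exponents}. The convex function $\Phi(r)=r^2\log^s(e+r)$ satisfies $\Phi(\lambda r)\leq\lambda^3\Phi(r)$ for $\lambda\geq1$. Hence the Orlicz norms of the $w_n$ also decay geometrically. It follows that $\phi_n$ converges in $L^2\log^sL$, and in particular in $L^2$, to a form $\phi$.

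By part (d) of the lemma, the pointwise and distributional meanings of $\MC_{\phi_n}$ agree. By part (c), it is $\n$-valued on $U$. Thus on $U$,
\[
 \MC_{\phi_n}=P\,\MC_{\phi_n}=\sum_{i<n}\sum_{j\geq n}e_{i,j}\Theta_j .
\]
The right-hand side is $O(2^{-\sigma(n-n_0)})$ in $L^1$, by \eqref{eqn:expansion} and \eqref{eqn:induction}. Therefore $\MC_\phi=0$ on $U$. Finally, part (a) gives
\begin{equation}\label{eqn:tail}
 \|w_n\|_1\lesssim2^{-n}\|g_n\|_1\leq M'2^{-n}2^{-\sigma(n-n_0)},
\end{equation}
with a constant independent of $n_0$. So $\|\phi-\phi^0\|_1\lesssim2^{-n_0}$. This proves the first assertion of Theorem \ref{theorem:construction}, for every choice of adjustments.

\subsection{Step 3:} We choose the adjustments so that $\phi$ is invertible almost everywhere.

Let $m=\dim\g$, identify $\g$ with $\R^m$, and let $\nu$ denote the smallest singular value. For every matrix $T$,
\begin{equation}\label{eqn:matrices}
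 |\{\xi\in[0,1]^{m\times m}:\nu(T+\xi)\leq r\}|\lesssim r,
\end{equation}
uniformly in $T$. Indeed, some column of such a matrix $T+\xi$ is within $\sqrt m\,r$ of the span of the others, and Fubini's theorem applies.

We use nonzero adjustments only at stages $n_1<n_2<\cdots$ with $n_k\geq2n_{k-1}$. To choose $n_k$, consider the sequence obtained by making no further adjustments. For almost every $x$, the seminorm $\langle\phi_n\rangle_{2^nK}$, taken only over the cube of level $n$ containing $x$, tends to zero. This holds for each fixed summand of $\phi_n$, since it is smooth near $x$. It holds for the sum because the contributions are dominated by the summable sequence $Cc_i+2^{-i}$.

Fix a smooth function $\chi$ with compact support in $(0,1)^m\setminus\Sigma_K$, equal to one on an open set of measure at least $1-1/k$. Choose $\eta>0$ small and then $n=n_k$ large, both depending on $k$ and $\chi$. By the previous paragraph, we may assume that the cubes $Q$ of level $n$ with $\langle\iota_Q^*\phi_n\rangle_K\leq\eta$ have total measure at least $1-1/k$. On each of these cubes, replace $\psi=\iota_Q^*\phi_n$ by
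\[
 \psi'=e^{-\ad_f}\psi+\int_0^1e^{-r\,\ad_f}df\,dr,\qquad f(y)=\mu\chi(y)\,\xi y,\qquad\mu=k^24^{-n}2^{-\sigma n},
\]
where $\xi\in[0,1]^{m\times m}$. Modulo $\n$, this is the gauge transformation by $\exp f$. With constants depending on $\chi$,
\[
 \|\psi'-\psi-df\|_{C^2}+\|\MC_{\psi'}-\MC_\psi\|_{C^1}\lesssim\mu(\eta+\mu).
\]
For small $\eta$ and large $n$, the replacement is therefore an adjustment, and $|\psi'-\psi-df|\leq\mu/(2k)$.

By \eqref{eqn:matrices} and Fubini's theorem, we can choose $\xi$ so that $\nu(\psi/\mu+\xi)\geq1/k$ outside a subset of the torus of measure $O(1/k)$. Where $\chi$ is locally one, $df=\mu\xi$. Undoing the dilation, we get
\[
 \nu(\phi_n+w'_n)\geq\tfrac k2\,2^{-(1+\sigma)n}
\]
outside a set of measure $O(1/k)$. By \eqref{eqn:tail} and $n_{k+1}\geq2n_k$, we have $\|\phi-\phi_n-w'_n\|_1\lesssim2^{-(1+\sigma)n}$, with a constant independent of $k$. Chebyshev's inequality shows that $\phi$ is invertible outside a set of measure $O(1/k)$. Since $k$ is arbitrary, Theorem \ref{theorem:construction} and the Main Theorem are proved. \qed

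\section{The Maurer-Cartan structure equation of a pre-Lie algebroid}
\label{section:algebroid}

Let $\mathcal A\to M$ be a smooth pre-Lie algebroid in the sense of \cite{Yud}: its antisymmetric bracket satisfies the Leibniz rule and is preserved by the anchor. The Koszul formula defines a derivation $d_{\mathcal A}$ of $\Gamma(\Lambda^*\mathcal A^*)$, and $d_{\mathcal A}^2\theta=\theta\circ\Jac$ for $\theta\in\Gamma(\mathcal A^*)$. For a smooth anchored bundle map $\phi:TU\to\mathcal A$, a computation in a local frame gives $\theta(\MC_\phi)=d\phi^*\theta-\phi^*d_{\mathcal A}\theta$. This leads to the following definition.

\begin{mydef}
Let $U\subset\R^m$ be open. A measurable bundle map $\phi:TU\to\mathcal A$ is a \textbf{weak solution of class $L^2\log^sL$} if, for each compactly supported $\theta\in\Gamma(\mathcal A^*)$, the form $\phi^*\theta$ is of that class and $d\phi^*\theta=\phi^*d_{\mathcal A}\theta$.
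\end{mydef}

The base map of $\phi$ is not required to be continuous.

\begin{mytheorem}\label{theorem:algebroid}
Every weak solution of class $L^2\log^{1/3}L$ satisfies $\Jac_\phi=0$ almost everywhere.
\end{mytheorem}

\begin{proof}
For compactly supported $\theta$, write $d_{\mathcal A}\theta=\sum_{k=1}^r\theta_k\wedge\eta_k$ with compactly supported $\theta_k,\eta_k$. Consider the $\R^{2r}$-valued form $\psi=(\phi^*\theta_k,\phi^*\eta_k)$ and the bracket $[(a,b),(a',b')]=a\cdot b'-a'\cdot b$. Then $\frac12[\psi,\psi]=d\phi^*\theta$ is closed. Each component of $d\psi$ is a finite sum of products of two forms of class $L^2\log^{1/3}L$, so $d\psi\in L\log^{1/3}L$. Theorem \ref{theorem:leibniz} gives, almost everywhere,
\[
 0=[d\psi,\psi]=\phi^*\sum_k(d_{\mathcal A}\theta_k\wedge\eta_k-\theta_k\wedge d_{\mathcal A}\eta_k)=\phi^*d_{\mathcal A}^2\theta=\theta(\Jac_\phi).
\]
Countably many such $\theta$ span all fibers of $\mathcal A^*$.
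\end{proof}

In the realization problem of \cite[Section 3]{Yud}, the unknown is an anchored $\mathcal A$-valued 1-form along the fibers of a neighborhood of the zero section of $\mathcal A$. It covers a fixed smooth map $\tau$ that restricts to the identity on $M$.

\begin{mycorollary}
Let $s\geq1/3$. There is a measurable, almost everywhere invertible form of this kind that is a weak solution of class $L^2\log^sL$ on almost every fiber if and only if $\mathcal A$ is a Lie algebroid. For every $s\in[0,1/3)$ this statement is false.
\end{mycorollary}

\begin{proof}
Given such a form, Theorem \ref{theorem:algebroid} and Fubini's theorem show that $\Jac$ vanishes at $\tau(a)$ for almost every $a$. By continuity it vanishes on $M$. Conversely, a Lie algebroid has a smooth solution by \cite[Theorems 3.3 and 3.5]{Yud}. For $s<1/3$, the algebra \eqref{eqn:example} over a point is a counterexample.
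\end{proof}

\appendix

\section{Facts on Subdivisions and Step Functions}

\subsection{Subdividing a Square}

We use the notation of Section \ref{section:obstruction}.

\begin{mylemma}\label{lemma:subdivision}
Let $Q$ be a regular square, and let $f\geq|\phi|$ be a Borel function with $N=N_Q(f)<\infty$. Starting from $\RR_0=\{Q\}$, one can cut each $R\in\RR_k$ in two to obtain $\RR_{k+1}$, in such a way that every $R\in\RR_k$ is regular, has side ratio at most $3$ and area at most $(2/3)^k|Q|$, and:
\begin{enumerate}
\item[(a)] $\sum_{R\in\RR_k}L_f(R)^2\lesssim N^2$ for each $k$;
\item[(b)] $\sum_kL_f(R_k)^2\lesssim N^2$ for each chain $R_0\supset R_1\supset\cdots$ with $R_k\in\RR_k$;
\item[(c)] $\sum_k\sum_{R\in\RR_k}L_f(R)^3\lesssim N^3$;
\item[(d)] $\sum_{R\in\RR_k}|D(R)|\to0$ as $k\to\infty$.
\end{enumerate}
The constants are absolute.
\end{mylemma}

\begin{proof}
Choose Lipschitz forms $\psi_j$ with $N_Q(|\phi-\psi_j|)\leq4^{-j}N$. Replace $f$ by $f+\sum_{j\geq1}2^j|\phi-\psi_j|$, which at most doubles $N$. Put
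\[
 \alpha(R)=|R|^{1/4}\int_{\partial R}f^{3/2},\qquad\beta(R)=|R|^{-1/4}\int_Rf^{3/2},\qquad q=(2/3)^{1/4}.
\]
Cut $R$ perpendicularly to a longest side, within the middle third of that side. This gives the stated side ratios and areas. By averaging, the cut can be chosen so that both pieces are regular and the integral of $f^{3/2}$ over it is at most $6|R|^{-1/2}\int_Rf^{3/2}$. Then
\[
 \alpha(R')+\alpha(R'')\leq q\big(\alpha(R)+12\beta(R)\big).
\]
H\"older's inequality gives $L_f(R)^{3/2}\lesssim\alpha(R)+\beta(R)$ and $\alpha(Q)\lesssim N^{3/2}$. Since $q<1$, for (a)--(c) it suffices to bound three norms of $\beta$ by $CN^{3/2}$: the $\ell^{4/3}$ norm on each $\RR_k$, the $\ell^{4/3}$ norm on each chain, and the $\ell^2$ norm on the set of all rectangles.

The first bound follows from $\beta(R)^{4/3}\leq\int_Rf^2$. The second follows by Young's convolution inequality from
\[
 \beta(R_k)\leq\sum_{j\geq k}q^{j-k}\Big(\int_{R_j\setminus R_{j+1}}f^2\Big)^{3/4}.
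\]
For the third, $\sum_{R\ni x,y}|R|^{-1/2}\lesssim|x-y|^{-1}$ for almost all $x,y$. The Hardy--Littlewood--Sobolev inequality in the plane then gives
\[
 \sum_R\beta(R)^2\lesssim\iint_{Q\times Q}\frac{f(x)^{3/2}f(y)^{3/2}}{|x-y|}\,dx\,dy\lesssim\|f^{3/2}\|_{4/3}^2\lesssim N^3 .
\]

For (d), let $D_j$ be the defect of $\psi_j$. Defects are quadratic and $|\phi-\psi_j|\leq2^{-j}f$, so
\[
 |D(R)-D_j(R)|\lesssim2^{-j}\Big(L_f(R)^2+\int_Rf^2\Big).
\]
Comparison with a constant form gives $|D_j(R)|\leq C_j|R|^{3/2}$. By (a), we conclude that $\limsup_k\sum_{R\in\RR_k}|D(R)|\lesssim2^{-j}N^2$ for every $j$.
\end{proof}

\subsection{Approximation by Step Functions}

We use the norm $\|\cdot\|_*$ of Section \ref{section:construction}, with $1<p<2$.

\begin{mylemma}\label{lemma:steps}
Let a form $E$ and a function $Z\geq1$ be smooth off a closed null subset of $(0,1)^m$, and let $Z$ tend to infinity at that subset. Suppose that $|E|\leq Z$ and $|\nabla E|+|\nabla Z|\leq LZ^2$, and put $I=\int_{\operatorname{supp}E}Z^p$. Then
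\[
 \|E\|_*\lesssim I^{1/p}+L^{p-1}I .
\]
\end{mylemma}

\begin{proof}
Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. For $\lambda>0$, the smooth form $E_\lambda=\zeta(Z/\lambda)E$ satisfies
\[
 \|E_\lambda\|_\infty\leq2\lambda,\qquad\|E-E_\lambda\|_1\leq\lambda^{1-p}I,\qquad\|\nabla E_\lambda\|_1\lesssim L\lambda^{2-p}I .
\]
Let $E^{(k)}$ be the average of $E_\lambda$ over the cubes of level $k$, with $\lambda=2^k\min(I^{1/p},1/L)$. Then $\|E^{(k)}\|_\infty\leq2^{k+1}I^{1/p}$. By the Poincar\'e inequality,
\[
 \|E-E^{(k)}\|_1\lesssim(1+2^{-k}L\lambda)\lambda^{1-p}I\lesssim2^{-(p-1)k}\big(I^{1/p}+L^{p-1}I\big).\qedhere
\]
\end{proof}

\end{document}
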